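\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\closure}{cl}
\newcommand{\delete}{\backslash}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{subproof}{\begin{list}{}{\leftmargin10pt\topsep0pt}\item[]\begin{proof}}{\end{proof}\end{list}}

\begin{document}
\title{Small cocircuits in minimally $k$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq 4$, and let $M$ be a minimally $k$-connected matroid with at least $2(k-1)$ elements. We prove that $M$ has a cocircuit of size at most $2k-4$, unless $M$ has exactly $4k-7$ elements and is governed by a conference graph.

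For every $k\geq4$, infinitely many real-representable matroids attain the bound. In particular, for every $k\geq 5$ the direct matroid analogue of Halin's theorem has arbitrarily large counterexamples.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a matroid with ground set $E$, and write $\lambda_M(X):=\rank_M(X)+\rank_M(E-X)-\rank(M)$. A partition $(X,Y)$ of $E$ is a \emph{$j$-separation} if $\lambda_M(X)<j\leq\min\{|X|,|Y|\}$, and $M$ is \emph{$k$-connected} if it has no $j$-separation with $j<k$. Equivalently,
\begin{align}\label{eq:conn}
\lambda_M(X)\geq\min\{|X|,\,|E-X|,\,k-1\}\qquad\text{for all }X\subseteq E.
\end{align}
If, in addition, $M\delete e$ fails to be $k$-connected for every $e\in E$, then $M$ is \emph{minimally $k$-connected}.

Halin \cite{Hal69} proved that every minimally $k$-connected graph has a vertex of degree $k$. Oxley \cite[Problem 14.4.9]{Oxl92} asked for the matroid version.

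\begin{problem}\label{prob:halin}
Does every minimally $k$-connected matroid with at least $2(k-1)$ elements have a cocircuit of size $k$?
\end{problem}

The answer is yes for $k=2$ by Murty \cite{Mur74}, and for $k=3$ by Wong \cite{Won78}. Reid, Wu, and Zhou \cite{RWZ08} proved that for $k=4$ there is exactly one counterexample, which has nine elements. For each $k\geq5$ they found a counterexample with $2k+1$ elements. Since these matroids are all small, the following was left open.

\begin{problem}\label{prob:main}
Let $k\geq 5$. Does every sufficiently large minimally $k$-connected matroid have a cocircuit of size $k$? If not, how small a cocircuit must it have?
\end{problem}

We answer both questions for every $k$. A \emph{conference graph} on $4m+1$ vertices is a $2m$-regular graph in which adjacent vertices have $m-1$ common neighbours and distinct non-adjacent vertices have $m$. For a vertex $e$, let $N(e)$ be its set of neighbours, and let $\overline N(e)$ be the set of vertices other than $e$ that are not in $N(e)$.

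\begin{theorem}\label{thm:upper}
Let $k\geq4$, and let $M$ be a minimally $k$-connected matroid with at least $2(k-1)$ elements. Then one of the following holds:
\begin{enumerate}
\item $M$ has a cocircuit of size at most $2k-4$;
\item $M$ has $4k-7$ elements and rank $k$, its smallest cocircuit has size $2k-3$, and there is a conference graph on $E(M)$ for which all sets $N(e)$ and $\overline N(e)$ are hyperplanes of $M$.
\end{enumerate}
\end{theorem}

No bound smaller than $2k-4$ holds, even for large representable matroids:

\begin{theorem}\label{thm:lower}
Let $k\geq 4$ and $t\geq 2^{k-1}$ be integers. There is a real-representable minimally $k$-connected matroid with $(k-2)t$ elements whose smallest cocircuit has size $2k-4$.
\end{theorem}

Note that $2k-4>k$ precisely when $k\geq5$. We also show that every conference graph on $4k-7$ vertices gives a matroid with the second outcome of Theorem \ref{thm:upper}. Together these results yield the following.

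\begin{corollary}\label{cor:exact}
Let $k\geq4$. Among the minimally $k$-connected matroids with at least $2(k-1)$ elements, the maximum size of a smallest cocircuit is $2k-3$ if a conference graph on $4k-7$ vertices exists, and $2k-4$ otherwise.
\end{corollary}

Both values occur. The Paley graph is a conference graph whenever $4k-7$ is a prime power, while for $k=7$ no conference graph exists because $21$ is not a sum of two squares (see \cite[Section 1.3]{BCN89}). For $k=4$, Theorem \ref{thm:upper} recovers the result of \cite{RWZ08} that a counterexample to Problem \ref{prob:halin} has nine elements.

Our starting point is the method used by Huynh and van Zwam \cite[Section 3]{HvZ14} to intertwine connectivities. They attach a tight separation to each element whose removal lowers a connectivity, choose one with a smallest side, and uncross to show that this side contains no second such element. In our setting \emph{every} element is of this kind, so that conclusion must fail. It can fail only because \eqref{eq:conn} demands less of sets with fewer than $k-1$ elements. This bounds the smallest side, and we then follow the cases of equality. For graphs, arguments with smallest sides go back to Halin and Mader \cite{Hal69,Mad71}, and the uncrossing inequalities we use are standard. The main work lies in the analysis of equality and in the construction, which is modelled on spikes.

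Oxley and Walsh \cite{OW22} have studied Problem \ref{prob:halin} for vertical connectivity. Our large examples are also minimally vertically $k$-connected. They are built from generic real numbers, and we do not determine the best bound for matroids representable over a fixed finite field.

Section \ref{sec:prelim} sets up notation and attaches a separation to each element. In Section \ref{sec:sides} we uncross these separations, which already produces a cocircuit of size at most $2k-3$. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, and Section \ref{sec:lower} contains the two constructions.

\section{Preliminaries}\label{sec:prelim}

Terminology follows \cite{Oxl11}, and $X+e$ stands for $X\cup\{e\}$. Throughout Sections \ref{sec:prelim}--\ref{sec:upper} we assume that $k\geq3$, that
\[
c:=k-1,
\]
and that $M$ is a minimally $k$-connected matroid on a set $E$ with $|E|\geq 2c$. We drop the subscript $M$.

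\begin{lemma}\label{lem:small}
Every set of at most $c$ elements is independent and coindependent.
\end{lemma}

\begin{proof}
For such a set $X$, \eqref{eq:conn} gives $|X|\leq\lambda(X)=\rank(X)+\rank^*(X)-|X|$.
\end{proof}

The next observation holds because the complement of a cocircuit is a flat.

\begin{lemma}\label{lem:drop}
If a cocircuit $Z$ meets a set $X$, then $\rank(X-Z)<\rank(X)$.
\end{lemma}

For disjoint $X,Y\subseteq E$, put $\mu(X,Y):=\rank(X)+\rank(Y)-\rank(M)$. Adding an element to $X$ or to $Y$ raises $\mu$ by at most one. If $X\cup Y=E$, then $\mu(X,Y)=\lambda(X)$. If $X\cup Y=E-e$, then $\mu(X,Y)=\lambda_{M\delete e}(X)$, since $e$ is not a coloop. Submodularity of the rank function gives
\begin{align}\label{eq:submod}
\mu(X,Y)+\mu(X',Y')\geq\mu(X\cap X',Y\cup Y')+\mu(X\cup X',Y\cap Y').
\end{align}

\begin{definition}
Let $e\in E$. A partition $(X,Y)$ of $E-e$ is a \emph{pair of sides of $e$} if $|X|,|Y|\geq c$ and $\mu(X,Y)\leq c-1$. Each of $X$ and $Y$ is then a \emph{side of $e$}. A \emph{side} is a side of some element.
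\end{definition}

\begin{lemma}\label{lem:sides}
Every element $e$ has a pair of sides. If $(X,Y)$ is any such pair, then $\mu(X,Y)=c-1$, the element $e$ lies in neither $\closure(X)$ nor $\closure(Y)$, and $X+e$ contains a cocircuit.
\end{lemma}

\begin{proof}
The matroid $M\delete e$ has a $j$-separation $(X,Y)$ with $j\leq c$. Suppose $j<c$. Then $|X|+|Y|\geq 2j+1$, so we may assume $|Y|\geq j+1$. Now $\lambda(X+e)\leq\mu(X,Y)+1\leq j$, whereas \eqref{eq:conn} gives $\lambda(X+e)\geq j+1$. Hence $j=c$, and $(X,Y)$ is a pair of sides.

For any pair of sides of $e$ we have $c\leq\lambda(X+e)\leq\mu(X,Y)+1\leq c$. So $\mu(X,Y)=c-1$ and $e\notin\closure(X)$. By symmetry $e\notin\closure(Y)$. In particular $Y$ is not spanning, so its complement $X+e$ contains a cocircuit.
\end{proof}

\section{Smallest sides}\label{sec:sides}

The main result of this section is the following.

\begin{theorem}\label{thm:smallside}
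There is a side with at most $2c-2$ elements. Consequently $M$ has a cocircuit of size at most $2k-3$.
\end{theorem}

For $k=3$ this is Wong's theorem. The proof rests on one lemma, which describes how the sides of two elements cross.

\begin{lemma}\label{lem:cross}
Let $e$ and $f$ be distinct elements. Let $(A,B)$ be a pair of sides of $e$ and $(C,D)$ a pair of sides of $f$, labelled so that $f\in A$ and $e\in C$.
\begin{enumerate}
\item\label{it:lat} If $|B\cap C|\geq c-1$ and $|A\cap D|\geq c$, then $A\cap D$ is a side of $f$.
\item\label{it:diag} If $|B\cap D|\geq c$ and $|A\cap C|\geq c-1$, then either $A\cap C$ is a side of $f$, or $f$ has a side with exactly $c$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, \eqref{eq:submod} gives
\[
\mu(A\cap D,B\cup C)+\mu(A\cup D,B\cap C)\leq 2c-2.
\]
The first pair partitions $E-f$, and the second partitions $E-e$. Both $(B\cap C)+e$ and its complement $A\cup D$ have at least $c$ elements, so the second term is at least $\lambda((B\cap C)+e)-1\geq c-1$. Hence the first term is at most $c-1$, as required.

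For the second statement, \eqref{eq:submod} gives
\[
\mu(A\cap C,B\cup D)+\mu(A\cup C,B\cap D)\leq 2c-2.
\]
The second pair partitions $E$ into sets of size at least $c$, so $\mu(A\cap C,B\cup D)\leq c-2$. The first pair partitions $E-\{e,f\}$. Adding $e$ to either of its parts therefore gives a partition of $E-f$ with $\mu\leq c-1$. If $|A\cap C|\geq c$, add $e$ to $B\cup D$. If $|A\cap C|=c-1$, add $e$ to $A\cap C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smallside}]
Let $(A,B)$ be a pair of sides of an element $e$, with $|A|$ minimum over all sides, and suppose $|A|\geq 2c-1$. Choose $f\in A$ and a pair of sides $(C,D)$ of $f$ with $e\in C$. No proper subset of $A$ is a side, and no side has exactly $c$ elements. By Lemma \ref{lem:cross},
\begin{align*}
|B\cap C|\leq c-2\quad&\text{or}\quad|A\cap D|\leq c-1,\qquad\text{and}\\
|B\cap D|\leq c-1\quad&\text{or}\quad|A\cap C|\leq c-2.
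\end{align*}
Each of the four combinations bounds one of
\begin{align*}
|A|&=|A\cap C|+|A\cap D|+1, & |B|&=|B\cap C|+|B\cap D|,\\
|C|&=|A\cap C|+|B\cap C|+1, & |D|&=|A\cap D|+|B\cap D|
\end{align*}
by $2c-2$, contradicting the choice of $A$. The statement about cocircuits follows from Lemma \ref{lem:sides}.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

In this section we assume that $c\geq3$ and that the first outcome of Theorem \ref{thm:upper} fails, so that
\begin{align}\label{eq:cogirth}
\text{every cocircuit has at least }2c-1\text{ elements.}
\end{align}
By Lemma \ref{lem:sides}, every side has at least $2c-2$ elements. In particular $|E|\geq4c-3$, and no side has exactly $c$ elements. We call a side with exactly $2c-2$ elements an \emph{atom}. Atoms exist by Theorem \ref{thm:smallside}.

\begin{lemma}\label{lem:atom}
Let $(A,B)$ be a pair of sides of $e$ such that $A$ is an atom.
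\begin{enumerate}
\item\label{it:rank} The set $A+e$ is a cocircuit, $\rank(A)=c$, and any $c$ elements of $A$ span $A$.
\item\label{it:half} If $f\in A$, then every side of $f$ contains exactly $c-1$ elements of $A+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sides} and \eqref{eq:cogirth}, $A+e$ is a cocircuit. So $B$ is a hyperplane, and $c-1=\mu(A,B)=\rank(A)-1$. Lemma \ref{lem:small} now gives the first statement.

Let $(C,D)$ be a pair of sides of $f$ with $e\in C$. Since $f\notin\closure(D)$, we have $|A\cap D|\leq c-1$. Suppose $|A\cap D|\leq c-2$. Then $|B\cap D|\geq c$ and $|A\cap C|\geq c-1$, so Lemma \ref{lem:cross}(\ref{it:diag}) yields a side with fewer than $2c-2$ elements, which is impossible. Thus $D$ contains exactly $c-1$ of the $2c-2$ elements of $(A+e)-f$, and $C$ contains the others.
\end{proof}

The second statement prevents most intersections of sides from being sides themselves. This makes Lemma \ref{lem:cross} very restrictive.

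\begin{lemma}\label{lem:pair}
Let $f$ and $g$ be distinct elements of an atom. Let $(C,D)$ be a pair of sides of $f$ and $(C',D')$ a pair of sides of $g$, labelled so that $g\in C$ and $f\in C'$. Then at least one of the following holds:
\begin{enumerate}
\item $D$ and $D'$ are atoms, and $|D\cap D'|=c-1$;
\item $C$ and $C'$ are atoms, and $|C\cap C'|=c-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the given atom $A$ be a side of $e$. Each of $C\cap D'$, $C'\cap D$, and $C\cap C'$ is contained in $C-g$ or in $C'-f$, and so has at most $c-2$ elements of $A+e$. By Lemma \ref{lem:atom}(\ref{it:half}), none of these three sets is a side of $f$ or of $g$.

Lemma \ref{lem:cross}(\ref{it:diag}), applied to $g$ and $f$, now shows that $|D\cap D'|\leq c-1$ or $|C\cap C'|\leq c-2$. Each of the numbers
\begin{align*}
|D|&=|D\cap D'|+|C'\cap D|, & |D'|&=|D\cap D'|+|C\cap D'|,\\
|C|&=|C\cap C'|+|C\cap D'|+1, & |C'|&=|C\cap C'|+|C'\cap D|+1
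\end{align*}
is at least $2c-2$. So in both cases $|C\cap D'|\geq c-1$ and $|C'\cap D|\geq c-1$. Applying Lemma \ref{lem:cross}(\ref{it:lat}) to $f$ and $g$ in both orders shows that these two sets have exactly $c-1$ elements. The displayed equations then give the result.
\end{proof}

We can now determine the size of $M$. In outline, each element of a fixed atom has an atom of its own, and by Lemma \ref{lem:pair} any two of these overlap in about half their elements. If $M$ is large, connectivity forbids them to overlap outside the cocircuit of the fixed atom. Inside that cocircuit there is not enough room.

\begin{theorem}\label{thm:size}
$|E|=4c-3$.
\end{theorem}

\begin{proof}
Suppose $|E|>4c-3$. Let $(A,B)$ be a pair of sides of an element $e$ such that $A$ is an atom, and put $Z:=A+e$. Then $|B|\geq2c-1$. For each $f\in A$ fix a pair of sides of $f$. At least one of the two is an atom by Lemma \ref{lem:pair}, and not both are, since $|E|>4c-3$. Denote this atom by $S_f$, and define
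\[
Z_f:=S_f+f,\qquad T_f:=S_f-Z.
\]
By Lemma \ref{lem:atom}, $Z_f$ is a cocircuit, $|S_f\cap Z|=|T_f|=c-1$, and $|Z_f\cap Z|=c$. By Lemma \ref{lem:pair}, any two distinct elements $f,g\in A$ are of one of two kinds:
\begin{itemize}
\item \emph{adjacent}: $g\in S_f$, $f\in S_g$, and $|S_f\cap S_g|=c-2$;
\item \emph{non-adjacent}: $g\notin S_f$, $f\notin S_g$, and $|S_f\cap S_g|=c-1$.
\end{itemize}
Since $|A-Z_f|\geq c-2\geq1$, every $f\in A$ is non-adjacent to some element of $A$.

\begin{claim}\label{cl:large}
$|E|\geq5c-4$.
\end{claim}

\begin{subproof}
Choose non-adjacent $f,g\in A$. The distinct hyperplanes $B$ and $E-Z_f$ meet in $B-T_f$, which has at least $c$ elements and hence rank at least $c$. So $\rank(M)\geq c+2$. The set $S_f\cup S_g$ has $3c-3$ elements and, by submodularity, rank at most $c+c-(c-1)=c+1$. Its complement therefore contains a cocircuit, and the claim follows from \eqref{eq:cogirth}.
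\end{subproof}

\begin{claim}\label{cl:disjoint}
If $f,g\in A$ are distinct, then $T_f\cap T_g=\emptyset$.
\end{claim}

\begin{subproof}
We first show that $T_f\neq T_g$. Otherwise $|S_f\cap S_g|\geq c-1$, so $f$ and $g$ are non-adjacent and $Z_f\cap Z_g=S_f\cap S_g=T_f$. But then $Z_f\cap Z$ and $Z_g\cap Z$ are disjoint $c$-element subsets of a set of size $2c-1$.

Now suppose $x\in T_f\cap T_g$, and put $U:=Z\cup T_f\cup T_g$. The $c$ elements of $(S_f\cap Z)+x$ span $S_f$, and likewise for $S_g$. Hence $Z+x$ spans $U$, and $\rank(U)\leq c+2$. Each of the cocircuits $Z,Z_f,Z_g$ has an element outside the earlier ones, so three applications of Lemma \ref{lem:drop} give $\rank(E-U)\leq\rank(M)-3$. Thus $\lambda(U)\leq c-1$. However, $c\leq|U|\leq4c-4$, so $|E-U|\geq c$ by Claim \ref{cl:large}. This contradicts \eqref{eq:conn}.
\end{subproof}

By Claim \ref{cl:disjoint}, $S_f\cap S_g\subseteq Z$ for all distinct $f,g\in A$. Comparing sizes, we find that
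\begin{align*}
S_f\cap Z&=S_g\cap Z&&\text{if $f$ and $g$ are non-adjacent},\\
Z_f\cap Z&=Z_g\cap Z&&\text{if $f$ and $g$ are adjacent}.
\end{align*}
Choose non-adjacent $f$ and $g$. The set $S_f\cap Z=S_g\cap Z$ has $c-1\geq2$ elements, so it contains some $h\neq e$. Then $h\in A$ is adjacent to both $f$ and $g$, and so $Z_f\cap Z=Z_h\cap Z=Z_g\cap Z$. This is impossible, as $g\in Z_g\cap Z$ and $g\notin Z_f$.
\end{proof}

It remains to find the conference graph.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Assume \eqref{eq:cogirth}, and put $n:=|E|$. By Theorem \ref{thm:size}, $n=4c-3=4k-7$, so every side is an atom. For each $e\in E$ fix a pair of sides $(X_e,Y_e)$. By Lemma \ref{lem:atom}(\ref{it:rank}), both are hyperplanes of rank $c$. Hence $\rank(M)=k$, and the smallest cocircuit has size $2c-1=2k-3$.

Let $e\neq f$. Write $\{X_e,Y_e\}=\{A,B\}$ and $\{X_f,Y_f\}=\{C,D\}$ with $f\in A$ and $e\in C$. Lemma \ref{lem:atom}(\ref{it:half}) gives the sizes of $A\cap C$ and $A\cap D$, and hence
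\begin{align}\label{eq:corners}
|A\cap C|=c-2,\qquad|A\cap D|=|B\cap C|=|B\cap D|=c-1.
\end{align}
Let $S$ be the real $E\times E$ matrix with zero diagonal in which $S_{ef}=1$ if $f\in X_e$, and $S_{ef}=-1$ if $f\in Y_e$. By \eqref{eq:corners}, the inner product of rows $e$ and $f$ is $-S_{ef}S_{fe}$. So
\[
SS^{\mathsf T}=(n-1)I-G,\qquad\text{where }G_{ef}:=S_{ef}S_{fe}.
\]
Every row of $S$ sums to zero, so $S$ is singular, and $Gv=(n-1)v$ for some $v\neq0$. Scale $v$ so that $\max_e|v_e|=1$. If $|v_e|=1$, then the equation $\sum_{f\neq e}G_{ef}v_f=(n-1)v_e$ forces $G_{ef}v_f=v_e$ for all $f\neq e$. It follows that all entries of $v$ are $\pm1$, and that $G_{ef}=v_ev_f$ whenever $e\neq f$.

Exchange $X_e$ and $Y_e$ for each $e$ with $v_e=-1$. This makes $S$ symmetric, so there is a graph on $E$ with $N(e)=X_e$ and $\overline N(e)=Y_e$ for all $e$. It is $(2c-2)$-regular. By \eqref{eq:corners}, adjacent vertices have $c-2$ common neighbours and non-adjacent vertices have $c-1$. So it is a conference graph.
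\end{proof}

\section{Matroids attaining the bounds}\label{sec:lower}

We now drop the standing assumptions on $M$, and start with the exceptional matroids.

\begin{lemma}\label{lem:conference}
Let $k\geq4$. If there is a conference graph on $4k-7$ vertices, then there is a minimally $k$-connected matroid on its vertex set whose smallest cocircuit has size $2k-3$.
\end{lemma}

\begin{proof}
Put $c:=k-1$, and let $E$ be the vertex set. Each of the sets $N(e)$ and $\overline N(e)$ has $2c-2$ elements. The parameters of the graph show that any two of these sets share at most $c-1$ elements.

Add to this family all $c$-element sets that are contained in none of its members. Then every member has at least $c$ elements, and every $c$-element subset of $E$ lies in exactly one member. Such a family is the set of hyperplanes of a matroid $M$ of rank $c+1$ in which all $c$-element sets are independent (see \cite[Section 2.1]{Oxl11}). The largest hyperplane has $2c-2$ elements, so the smallest cocircuit has $2c-1$.

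If $(X,Y)$ is a partition of $E$ with $|X|\leq|Y|$, then $|Y|\geq2c-1$, so $Y$ is spanning and $\lambda_M(X)=\rank_M(X)\geq\min\{|X|,c\}$. Hence $M$ is $k$-connected. For each $e$ we have $\lambda_{M\delete e}(N(e))=c+c-(c+1)=c-1$, so $(N(e),\overline N(e))$ is a $c$-separation of $M\delete e$.
\end{proof}

The large examples consist of $t$ \emph{legs} of $k-2$ elements each, such that any two legs form a cocircuit. Each leg is a simplex parallel to a hyperplane of a common central space. We arrange that each facet of each leg is parallel to the hyperplane of another leg. Deleting the vertex opposite that facet then creates a separation.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\ell:=k-2$, so that $t\geq2^{\ell+1}\geq2\ell+4$. For $i\in\Z_t$, define
\[
J_i:=\{i+2^a-1:0\leq a\leq\ell\}\subseteq\Z_t.
\]
Then $i\in J_i$ and $|J_i|=\ell+1$. The differences $2^a-2^b$, for distinct $a,b\in\{0,\ldots,\ell\}$, are distinct integers of absolute value less than $t/2$. Hence $|J_i\cap J_{i'}|\leq1$ whenever $i\neq i'$.

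Let $V:=\R^\ell$, and let $h_i$, for $i\in\Z_t$, be linear functionals on $V$ whose $t\ell$ coefficients are algebraically independent over $\mathbb Q$. Any $\ell$ of them are linearly independent. For $j\in J_i-i$, let $p_{ij}\in V$ be the unique vector with
\[
h_i(p_{ij})=1,\qquad h_m(p_{ij})=0\quad\text{for all }m\in J_i-\{i,j\}.
\]
Since $p_{ij}\neq0$, we have $h_j(p_{ij})\neq0$. So for fixed $i$ the vectors $p_{ij}$ are linearly independent. Let $w_i$, for $i\in\Z_t$, be vectors in $\R^{t-1}$ of which any $t-1$ form a basis.

Let $M$ be the matroid on $E:=\{(i,j):i\in\Z_t,\ j\in J_i-i\}$ in which $(i,j)$ is represented by $(p_{ij},w_i)\in V\oplus\R^{t-1}$. The leg $L_i$ consists of the $\ell$ elements with first coordinate $i$.

For $X\subseteq E$, let $n(X)$ be the number of legs that $X$ meets. If $X$ meets $L_i$, let $D_i(X)$ be the span of the differences $p_{ij}-p_{ij'}$ with $(i,j),(i,j')\in X$. This space has dimension $|X\cap L_i|-1$, and
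\begin{align}\label{eq:D}
D_i(X)=\bigcap\{\ker h_m: m\in J_i,\ (i,m)\notin X\},
\end{align}
because it is contained in the right-hand side and the dimensions agree. In particular $D_i(L_i)=\ker h_i$. Let $d(X)$ be the dimension of the sum of the spaces $D_i(X)$. Subtracting one chosen vector of $X\cap L_i$ from the others, for each $i$, we see that
\begin{align}
\rank_M(X)&=n(X)+d(X)&&\text{if $X$ misses a leg},\label{eq:r1}\\
\rank_M(X)&=\ell+\min\{n(X),t-1\}&&\text{if $X$ contains two legs}.\label{eq:r2}
\end{align}
In the second case we used that two distinct spaces $\ker h_i$ span $V$. Thus $\rank(M)=\ell+t-1$.

\medskip\noindent\textbf{Claim 1.} \emph{Every set $X$ of at most $\ell+1$ elements is independent.}

\begin{subproof}
Put $n:=n(X)$. By \eqref{eq:r1} it suffices to show that the sum of the spaces $D_i(X)$ is direct. Fix a leg $L_i$ met by $X$, put $\delta:=\dim D_i(X)$, and let $U$ be the sum of the spaces $D_{i'}(X)$ over the other $n-1$ legs met by $X$. Then $\dim U\leq\ell+1-n-\delta$.

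There are $\ell-\delta$ indices $m$ in \eqref{eq:D}, and at most $n-1$ of them lie in one of the sets $J_{i'}$. So at least $\dim U$ of them do not. The space $U$ is defined over the field generated by the coefficients of the functionals indexed by the sets $J_{i'}$. The coefficients of all other functionals are algebraically independent over that field, so any $\dim U$ of them have no common nonzero zero in $U$. Hence $U\cap D_i(X)=\{0\}$.
\end{subproof}

\noindent\textbf{Claim 2.} \emph{$M$ is $k$-connected.}

\begin{subproof}
Let $(X,Y)$ be a partition of $E$, and let $s$ be the number of legs that meet both parts, so that $n(X)+n(Y)=t+s$. We verify \eqref{eq:conn}, in which $k-1=\ell+1$. Since $\rank_M(X)\geq n(X)-1$, and likewise for $Y$, we have $\lambda_M(X)\geq s-\ell-1$. We may therefore assume $s\leq2\ell+1$. Then at least three legs lie within one part or the other, and by symmetry we may assume that $Y$ contains two legs.

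If $X$ contains no leg, then $Y$ is spanning by \eqref{eq:r2}. So $\lambda_M(X)=\rank_M(X)\geq\min\{|X|,\ell+1\}$ by Claim 1.

If $X$ contains a leg, then \eqref{eq:r1} and \eqref{eq:r2} give $\lambda_M(X)=s+1+d(X)$. Here $d(X)\geq\ell-1$, and $d(X)=\ell$ if $X$ contains two legs. So $\lambda_M(X)\geq\ell+1$ unless $X$ is a single leg, in which case $\lambda_M(X)=\ell=|X|$.
\end{subproof}

\noindent\textbf{Claim 3.} \emph{The smallest cocircuit of $M$ has size $2\ell$.}

\begin{subproof}
If $|Z|<2\ell$, then $E-Z$ contains two legs and misses at most one, so it is spanning by \eqref{eq:r2}. By the same formula, the complement of two legs has rank $\rank(M)-1$.
\end{subproof}

Finally, let $f=(i,j)$ be any element, and put
\[
X:=(L_i-f)\cup L_j,\qquad Y:=E-(L_i\cup L_j).
\]
By \eqref{eq:D}, $D_i(X)\subseteq\ker h_j=D_j(X)$. Hence $\rank_M(X)=2+(\ell-1)=k-1$ by \eqref{eq:r1}. As $\rank_M(Y)=\rank(M)-1$ and $f$ is not a coloop, we get $\lambda_{M\delete f}(X)=k-2$. Both $X$ and $Y$ have rank, and hence size, at least $k-1$. So $(X,Y)$ is a $(k-1)$-separation of $M\delete f$, and indeed a vertical one. Therefore $M$ is minimally $k$-connected, and also minimally vertically $k$-connected.
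\end{proof}

Corollary \ref{cor:exact} follows from Theorem \ref{thm:upper}, Theorem \ref{thm:lower}, and Lemma \ref{lem:conference}.

\begin{thebibliography}{10}

\bibitem{BCN89}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\newblock {\em Distance-Regular Graphs}.
\newblock Springer-Verlag, 1989.

\bibitem{Hal69}
R.~Halin.
\newblock A theorem on $n$-connected graphs.
\newblock {\em J. Combinatorial Theory}, 7:150--154, 1969.

\bibitem{HvZ14}
T.~Huynh and S.~H.~M. van Zwam.
\newblock Intertwining connectivities in representable matroids.
\newblock {\em SIAM J. Discrete Math.}, 28, 2014. arXiv:1304.6488.

\bibitem{Mad71}
W.~Mader.
\newblock Eine Eigenschaft der Atome endlicher Graphen.
\newblock {\em Arch. Math.}, 22:333--336, 1971.

\bibitem{Mur74}
U.~S.~R. Murty.
\newblock Extremal critically connected matroids.
\newblock {\em Discrete Math.}, 8:49--58, 1974.

\bibitem{Oxl92}
J.~Oxley.
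\newblock {\em Matroid Theory}, first edition.
\newblock Oxford University Press, 1992.

\bibitem{Oxl11}
J.~Oxley.
\newblock {\em Matroid Theory}, second edition.
\newblock Oxford University Press, 2011.

\bibitem{OW22}
J.~Oxley and Z.~Walsh.
\newblock Small cocircuits in minimally vertically $4$-connected matroids, 2022.

\bibitem{RWZ08}
T.~J. Reid, H.~Wu, and X.~Zhou.
\newblock On minimally $k$-connected matroids.
\newblock {\em J. Combin. Theory Ser. B}, 98:1311--1324, 2008.

\bibitem{Won78}
P.-K. Wong.
\newblock On certain $n$-connected matroids.
\newblock {\em J. Reine Angew. Math.}, 299/300:1--6, 1978.

\end{thebibliography}

\end{document}
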